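# Black-Boxing Open Systems One Wire at a Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We give an elementary proof that black-boxing, which records the steady state concentrations and flows at the boundary of an open dynamical system, is a symmetric monoidal functor. We join two systems by wires and contract the wires one at a time. The flow along a wire occurs in just two equations, with opposite signs, and contracting the wire adds these two equations. This one observation shows that black-boxing preserves composition. We then deduce the black-boxing theorems for reaction networks, Markov processes and circuits of resistors.

## 1. Introduction

Reaction networks, Markov processes and electrical circuits can all be assembled by gluing small open pieces along their boundaries. Category theory describes this by taking the pieces to be morphisms and gluing to be composition. One would like the behavior of the whole, as seen from outside, to be computable from the behaviors of the pieces. For steady states this is the black-boxing theorem of Baez and Pollard [BP], the main theorem of Pollard's thesis [P, Ch. 7]: there is a symmetric monoidal functor

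$$\blacksquare\colon \mathtt{Dynam}\to\mathtt{SemiAlgRel}$$

from open dynamical systems to semialgebraic relations.

The difficulty is that a composite system keeps no record of the flows across the interface where it was glued, so these flows must be shown to exist. The proof in [BP, P] establishes two inclusions of relations separately. It glues concentrations by the universal property of a pushout. It obtains the flows by carrying that pushout to vector spaces with a colimit-preserving functor and rewriting it as a coequalizer. Baez and Courser [BC] adapt this argument to Markov processes, and Baez [B] builds on the theorem to obtain a double functor. Fong and Sarazola [FS] give a second proof, which also shows that $\blacksquare$ is a hypergraph functor. Their proof rests on Frobenius structures and a general theory of decorated corelations and Kan extensions. For circuits there are proofs using the principle of minimum power [BF] and using presentations of props [BCR].

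Here all of this is replaced by repeated use of one fact about numbers:

$$\text{there is a } J \text{ with } u-J=0 \text{ and } u'+J=0 \quad\iff\quad u+u'=0 .$$

Both inclusions are proved at once. This elimination step is not new: it is the "supernode" method of circuit analysis (see [G]). The view of interconnection as sharing variables and then eliminating them is that of Willems [W]. Our contribution is to arrange the proof so that this step suffices. We quote only two results, Fong's construction of decorated cospan categories and the Tarski–Seidenberg theorem. Both are already needed for the categories in the statement to exist.

Section 2 gives the definitions. Section 3 contains the lemma on contracting wires, and Section 4 the main theorem. Section 5 derives the other black-boxing theorems of [P], including the one for detailed balanced Markov processes, which originates in [BFP].

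## 2. The category of open dynamical systems

For a finite set $S$, let $\delta_\sigma$, $\sigma\in S$, be the standard basis of $\mathbb R^S$. A function $f\colon S\to S'$ has a **pullback** $f^*c=c\circ f$ and a linear **pushforward** given by $f_*\delta_\sigma=\delta_{f(\sigma)}$. For a vector field $v$ on $\mathbb R^S$ put

$$f\cdot v=f_*\circ v\circ f^* ,$$

so that $g\cdot(f\cdot v)=(gf)\cdot v$. We regard $S$ and $S'$ as subsets of their disjoint union $S+S'$. We write $v\oplus v'$ for the vector field $(c,c')\mapsto(v(c),v'(c'))$ on $\mathbb R^{S+S'}$.

**Definition 1.** An **open dynamical system** $F\colon X\to Y$ consists of maps of finite sets $X\xrightarrow{i}S\xleftarrow{o}Y$ and a polynomial vector field $v$ on $\mathbb R^S$. Elements of $S$ are called **species**. We write $F=(i,o,v)$, and call $F$ **equivalent** to $(fi,fo,f\cdot v)$ whenever $f$ is a bijection.

The maps $i$ and $o$ need not be injective, and their images may overlap. By Fong's construction [F, Prop. 3.2, Thm. 3.4], finite sets and equivalence classes of open dynamical systems form a symmetric monoidal category $\mathtt{Dynam}$ with the following operations.

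- The composite of $F=(i,o,v)\colon X\to Y$ and $F'=(i',o',v')\colon Y\to Z$ is
$$F'F=\big(\pi i,\ \pi o',\ \pi\cdot(v\oplus v')\big).$$
Here $\pi\colon S+S'\to S+_YS'$ is the quotient by the equivalence relation generated by $o(y)\sim i'(y)$ for $y\in Y$.
- The tensor product is disjoint union on objects, and $F\otimes F'=(i+i',\,o+o',\,v\oplus v')$ for any two morphisms.
- A bijection $g\colon X\to Y$ gives a morphism $\hat g=(g,1_Y,0)$. The identities, associators, unitors and symmetries arise in this way from the usual bijections.

A subset of a finite-dimensional real vector space is **semialgebraic** if it is a finite Boolean combination of sets $\{P=0\}$ and $\{P>0\}$ with $P$ polynomial. The Tarski–Seidenberg theorem says that the projection to $U$ of a semialgebraic subset of $U\oplus U'$ is semialgebraic [BoCR, Thm. 2.2.1]. Hence these vector spaces and the semialgebraic relations between them form a category $\mathtt{SemiAlgRel}$, which is symmetric monoidal under $\oplus$. The linear relations form a subcategory $\mathtt{LinRel}$.

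**Definition 2.** A **steady state** of $F=(i,o,v)$ with **inflows** $I\in\mathbb R^X$ and **outflows** $O\in\mathbb R^Y$ is a vector of **concentrations** $c\in\mathbb R^S$ such that

$$v(c)+i_*I-o_*O=0 .$$

The **black-boxing** $\blacksquare(F)$ is the set of all resulting tuples $(i^*c,I,o^*c,O)$. We view it as a relation from $\mathbb R^X\oplus\mathbb R^X$ to $\mathbb R^Y\oplus\mathbb R^Y$.

## 3. Contracting wires

Take the reactions $A+B\to 2C$ and $D\to E$, with rate constants $r$ and $r'$, and connect the output $C$ of the first to the input $D$ of the second. Composing their black-boxings imposes $C=D$ and asks for a flow $J$ with

$$2rAB-J=0,\qquad -r'D+J=0 .$$

Such a flow exists exactly when $2rAB-r'C=0$. This is the steady state equation for the merged species in the composite system. To repeat this step along a larger interface, we need a name for systems whose connections are only partly merged.

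**Definition 3.** A **wired system** $G\colon X\to Z$ is an open dynamical system $(X\xrightarrow{i}V\xleftarrow{o}Z,\,v)$ with a finite family of pairs of species $(a_w,b_w)_{w\in W}$, called **wires**. Its black-boxing $\blacksquare(G)$ is the set of tuples $(i^*c,I,o^*c,O)$ arising from solutions $(c,I,O,J)\in\mathbb R^V\times\mathbb R^X\times\mathbb R^Z\times\mathbb R^W$ of

$$c(a_w)=c(b_w)\quad\text{for all } w\in W, \tag{1}$$

$$v(c)+i_*I-o_*O+\sum_{w\in W}J_w(\delta_{b_w}-\delta_{a_w})=0 . \tag{2}$$

A **loop**, meaning a wire with $a_w=b_w$, contributes nothing to these equations. So if every wire is a loop, we recover Definition 2.

For $f\colon V\to V'$, let $f\cdot G$ be the system $(fi,fo,f\cdot v)$ with wires $(f(a_w),f(b_w))$. Directly from the definitions, $g\cdot(f\cdot G)=(gf)\cdot G$, and:

> $(\ast)$ The equations and the recorded tuple for $f\cdot G$ are obtained from those for $G$ by substituting $c=f^*c'$ and applying $f_*$ to (2).

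In particular, a bijection $f$ only renames variables and equations, so it does not change the black-boxing.

**Lemma 4.** *Let $G$ be a wired system, and let $\pi$ be the quotient of its set of species by the equivalence relation generated by $a_w\sim b_w$ for $w\in W$. Then $\blacksquare(\pi\cdot G)=\blacksquare(G)$.*

*Proof.* Suppose some wire $w$ has distinct ends $a=a_w$ and $b=b_w$. Let $f$ be the quotient map identifying $a$ with $b$ and nothing else. We check that neither operation in $(\ast)$ changes the black-boxing.

Equation (1) for $w$ says precisely that $c$ has the form $f^*c'$. So the substitution loses no solutions.

Applying $f_*$ to (2) replaces its $a$ and $b$ components by their sum and leaves the others alone. These two components have the form

$$u-J_w=0,\qquad u'+J_w=0,$$

where $J_w$ does not occur in $u$, in $u'$, in any other equation, or in the recorded tuple. They can be solved for $J_w$ if and only if their sum $u+u'=0$ holds. Hence $\blacksquare(f\cdot G)=\blacksquare(G)$.

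Repeat this until every wire is a loop. The process stops, since each step lowers the number of species. At the end we have identified the two ends of every wire and made only the identifications that this forces. So the result is $\pi\cdot G$, up to renaming species. ∎

## 4. The black-boxing functor

**Theorem 5** (Baez–Pollard)**.** *The assignments $X\mapsto\mathbb R^X\oplus\mathbb R^X$ and $F\mapsto\blacksquare(F)$ define a symmetric monoidal functor $\blacksquare\colon\mathtt{Dynam}\to\mathtt{SemiAlgRel}$.*

*Proof.* Equivalent systems have the same black-boxing, by the remark following $(\ast)$. The relation $\blacksquare(F)$ is semialgebraic by the Tarski–Seidenberg theorem, being a projection of the set of $(c,x,I,y,O)$ obeying the polynomial equations $x=i^*c$, $y=o^*c$ and $v(c)+i_*I-o_*O=0$.

*Composition.* Given $F=(i,o,v)\colon X\to Y$ and $F'=(i',o',v')\colon Y\to Z$, let $G$ be the system

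$$\big(X\xrightarrow{i}S+S'\xleftarrow{o'}Z,\ v\oplus v'\big)$$

with one wire $(o(y),i'(y))$ for each $y\in Y$. For concentrations $(c,c')$, equations (1) and (2) read

$$o^*c=i'^*c',\qquad v(c)+i_*I-o_*J=0,\qquad v'(c')+i'_*J-o'_*O=0 .$$

They say that $c$ and $c'$ are steady states of $F$ and $F'$ with the same concentrations and the same flows $J$ on $Y$. Thus $\blacksquare(G)=\blacksquare(F')\,\blacksquare(F)$. On the other hand, $\pi\cdot G$ is $F'F$ with some loops attached. Lemma 4 gives

$$\blacksquare(F')\,\blacksquare(F)=\blacksquare(G)=\blacksquare(\pi\cdot G)=\blacksquare(F'F).$$

*Identities.* For a bijection $g$, the steady state equation of $\hat g$ is $O=g_*I$, with $c$ arbitrary. Since $g^*=(g_*)^{-1}$, the relation $\blacksquare(\hat g)$ is the graph of $g_*\oplus g_*$. In particular $\blacksquare$ preserves identities.

*Tensor products.* We have $\blacksquare(\emptyset)=0$, and there are isomorphisms

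$$\mu\colon\blacksquare(X)\oplus\blacksquare(X')\to\blacksquare(X+X'),\qquad ((x,I),(x',I'))\mapsto((x,x'),(I,I')).$$

The steady state equation of $F\otimes F'$ is the equation of $F$ together with that of $F'$, in disjoint sets of variables. So $\mu$ carries $\blacksquare(F)\oplus\blacksquare(F')$ to $\blacksquare(F\otimes F')$; that is, $\mu$ is natural. Finally, consider the coherence diagrams for associators, unitors and symmetries. By the formulas for $\mu$ and $\blacksquare(\hat g)$, every arrow in them is the graph of a map copying the concentration and flow at each point to the corresponding point of the target. Hence the diagrams commute. ∎

## 5. Black-boxing reaction networks and Markov processes

Three kinds of network on a finite set $S$ determine vector fields on $\mathbb R^S$.

- A **reaction network with rates** has finitely many transitions $\tau$, each with a source and target $s(\tau),t(\tau)\in\mathbb N^S$ and a rate $r_\tau>0$. Writing $c^m=\prod_\sigma c_\sigma^{m_\sigma}$, its vector field is
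$$v(c)=\sum_\tau r_\tau\, c^{s(\tau)}\,(t(\tau)-s(\tau)).$$
- A **Markov process** has finitely many edges $e$, each with a source and target $s(e),t(e)\in S$ and a rate $r_e>0$. Writing $\partial e=\delta_{t(e)}-\delta_{s(e)}$, its vector field is
$$H(p)=\sum_e r_e\,p_{s(e)}\,\partial e .$$
- A **circuit** has such edges labelled by conductances $\kappa_e>0$. Its vector field is
$$v(\phi)=\sum_e\kappa_e\,(\phi_{s(e)}-\phi_{t(e)})\,\partial e .$$

A network is moved along $f\colon S\to S'$ by applying $f_*$, or $f$, to its sources and targets. Open networks, taken up to isomorphism, form categories $\mathtt{RxNet}$, $\mathtt{OpenMark}$ and $\mathtt{Circ}$. They are tensored by disjoint union, and composed by taking the disjoint union and moving it along $\pi$.

**Corollary 6.** *Black-boxing gives symmetric monoidal functors $\mathtt{RxNet}\to\mathtt{SemiAlgRel}$, $\mathtt{OpenMark}\to\mathtt{LinRel}$ and $\mathtt{Circ}\to\mathtt{LinRel}$.*

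*Proof.* In each formula, moving the network along $f$ changes $v$ to $f\cdot v$, term by term; for reactions this uses $(f^*c)^m=c^{f_*m}$. Disjoint union gives $v\oplus v'$, and a network without transitions or edges gives $0$. So each formula defines a symmetric monoidal functor to $\mathtt{Dynam}$, which we compose with $\blacksquare$. In the last two cases the equations are linear, and so are the relations. ∎

That Theorem 5 covers Markov processes was noted in [P, BC]. It remains to compare detailed balanced Markov processes with circuits.

An object of $\mathtt{DetBalMark}$ is a finite set $X$ with a function $q_X\colon X\to(0,\infty)$, which [P] encodes by energies. A morphism is an open Markov process $M$ with a function $q\colon S\to(0,\infty)$ such that $qi=q_X$, $qo=q_Y$, and **detailed balance** holds:

$$\sum_{e\colon m\to n}r_e\,q_m=\sum_{e\colon n\to m}r_e\,q_n\qquad\text{for all } m,n\in S.$$

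Let $\square(M)$ be the black-boxing of the underlying open Markov process. Let $K(M)$ be the open circuit on the same graph with $\kappa_e=\frac12 r_e\,q_{s(e)}$. Gluing only identifies states with equal values of $q$, so $K\colon\mathtt{DetBalMark}\to\mathtt{Circ}$ is a symmetric monoidal functor.

**Theorem 7** (Baez–Fong–Pollard)**.** *The map $\square\colon\mathtt{DetBalMark}\to\mathtt{LinRel}$ is a symmetric monoidal functor, and $\alpha_X(\phi,I)=(q_X\phi,I)$ defines a monoidal natural isomorphism $\blacksquare\circ K\Rightarrow\square$.*

*Proof.* The first claim follows from Corollary 6 by forgetting $q$. If $v$ is the vector field of $K(M)$, then

$$H(q\phi)-v(\phi)=\sum_e\kappa_e\,(\phi_{s(e)}+\phi_{t(e)})\,\partial e=0,$$

because by detailed balance the edges $m\to n$ cancel the edges $n\to m$. So $\phi$ is a steady state of $K(M)$ exactly when $q\phi$ is a steady state of $M$ with the same flows. This says that $\square(M)\circ\alpha_X=\alpha_Y\circ\blacksquare(K(M))$. Each $\alpha_X$ is invertible, and $\alpha$ is monoidal because it acts pointwise. ∎

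In [BF, BFP, P] these last behaviors are defined by minimization, so we check that the definitions agree. For an open circuit let $B=i(X)\cup o(Y)$, and put

$$P(\phi)=\tfrac12\sum_e\kappa_e(\phi_{s(e)}-\phi_{t(e)})^2,\qquad Q(\psi)=\min_{\phi|_B=\psi}P(\phi).$$

Since $P$ is a nonnegative quadratic form, the minimum is attained and $Q$ is a quadratic form on $\mathbb R^B$.

**Proposition 8.** *The black-boxing of an open circuit consists of the tuples $(i^*\psi,I,o^*\psi,O)$ with $\psi\in\mathbb R^B$ and $\nabla Q(\psi)=i_*I-o_*O$.*

*Proof.* Since $v=-\nabla P$, the steady state equation is $\nabla P(\phi)=i_*I-o_*O$. By convexity, its components outside $B$ say that $\phi$ minimizes $P$ given $\phi|_B$. At such a point the nonnegative function $P(\phi)-Q(\phi|_B)$ vanishes, and hence so does its gradient. So the components in $B$ say that $\nabla Q(\phi|_B)=i_*I-o_*O$. ∎

The substitution $\phi=p/q$ turns $P$ into the dissipation of $M$, and turns $\partial/\partial\phi_n$ into $q_n\,\partial/\partial p_n$. With Theorem 7, this gives the description of $\square(M)$ by minimum dissipation.

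Two conventions need comment. First, [P] omits the factor $\frac12$ in $\kappa_e$. This doubles the flows in both variational descriptions and does not affect $\alpha$.

Second, the functors of Theorem 7 are described there as dagger functors, where $F^\dagger=(o,i,v)$. Definition 2 gives

$$\blacksquare(F^\dagger)=\{(y,-O,x,-I):(x,I,y,O)\in\blacksquare(F)\}.$$

So they do preserve daggers, provided the dagger of such a relation is its transpose with the flows negated. The signs cannot be dropped, although [P] uses the bare transpose. Swapping the ends of a unit resistor preserves its relation $I=O=x-y$, whereas transposing gives $I=O=y-x$.

## 6. Conclusions

Composing two black-boxings and composing two systems lead to the same equations, before and after the interface flows are eliminated. Run backwards, the proof of Lemma 4 recovers interface flows from any steady state of the composite: set $J_w=u$ as each contraction is undone.

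The lemma only compares concentrations for equality, and only adds and subtracts flows. The same proof therefore gives a black-boxing functor to sets and relations when concentrations lie in any set $C$, flows lie in any abelian group $A$, and $v\colon C^S\to A^S$ is any function. In particular, it applies to nonnegative concentrations and to kinetics other than mass action.

## References

[B] J. C. Baez, Double categories of open systems: the cospan approach. arXiv:2509.22584.

[BC] J. C. Baez and K. Courser, Coarse-graining open Markov processes. arXiv:1710.11343.

[BCR] J. C. Baez, B. Coya and F. Rebro, Props in network theory. arXiv:1707.08321.

[BF] J. C. Baez and B. Fong, A compositional framework for passive linear networks, *Theory Appl. Categ.* 33, 2018, 1158–1222. arXiv:1504.05625.

[BFP] J. C. Baez, B. Fong and B. S. Pollard, A compositional framework for Markov processes, *J. Math. Phys.* 57, 2016, 033301. arXiv:1508.06448.

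[BP] J. C. Baez and B. S. Pollard, A compositional framework for reaction networks, *Rev. Math. Phys.* 29, 2017, 1750028. arXiv:1704.02051.

[BoCR] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer: Berlin, 1998.

[F] B. Fong, Decorated cospans, *Theory Appl. Categ.* 30, 2015, 1096–1120. arXiv:1502.00872.

[FS] B. Fong and M. Sarazola, A recipe for black box functors, *Theory Appl. Categ.* 35, 2020, 979–1011. arXiv:1812.03601.

[G] E. H.-A. Gerbracht, Supernodal analysis revisited, in *Proc. SMACD'04*, 2004, 113–116. arXiv:0903.2158.

[P] B. S. Pollard, *Open Markov Processes and Reaction Networks*, Ph.D. thesis, University of California, Riverside, 2017. arXiv:1709.09743.

[W] J. C. Willems, The behavioral approach to open and interconnected systems, *IEEE Control Systems Magazine* 27(6), 2007, 46–99.
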